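\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title[Strongly base-two groups]{Strongly base-two groups, with and without the Frattini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\alpha(G)$ count the conjugacy classes of core-free subgroups $H$ such that $G$ has base size at least $3$ on $G/H$. Burness and Guralnick call $G$ strongly base-two if $\alpha(G)\le 1$. They determined these groups when the Frattini subgroup is trivial, apart from one class of solvable groups. We settle the remaining case, which completes the classification. We then remove the Frattini condition for groups with nonabelian socle and, with finitely many exceptions, for quasisimple groups. In particular, we prove that $\alpha(2.A_n)=0$ for all large $n$, so every finite group embeds in a strongly base-two group.
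\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a core-free subgroup of a finite group $G$. The \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. Much of the literature concerns maximal subgroups $H$, and in particular the problem of deciding when $b(G,H)=2$. For symmetric groups, see \cite{BGS,James,MS}. Burness and Guralnick \cite{BG} proposed looking at all the faithful transitive actions of a group at once.

\begin{deff}
Write $\alpha(G)$ for the number of conjugacy classes of core-free subgroups $H$ with $b(G,H)\ge 3$. The group $G$ is \emph{strongly base-two} if $\alpha(G)\le 1$.
\end{deff}

The aim of \cite{BG} is to classify these groups when the Frattini subgroup $\Phi(G)$ is trivial. This is achieved there if the socle $N$ of $G$ is nonabelian. If $N$ is abelian, then $G=N{:}L$, where $N$ is a faithful completely reducible $L$-module. Let $N_p$ be the Sylow $p$-subgroup of $N$, let $c_p(G)$ be the largest dimension of a cyclic submodule of $N_p$, and put $c(G)=\max_p c_p(G)$. The main result for these groups, \cite[Theorem 4]{BG}, excludes the case $c(G)=2$. In that case the groups in which $L'$ has even order and the primitive groups are treated, but the determination of the groups with $\alpha(G)=1$ is left open at the end of \cite[Section 8]{BG}. Our first result supplies it.

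\begin{theorem}\label{t:one}
Let $G$ be a finite group with $\Phi(G)=1$, abelian socle and $c(G)=2$. Then $\alpha(G)=1$ if and only if $G\cong N{:}L$, where
\[
L=L_0\times \F_{p_1}^*\times\cdots\times\F_{p_k}^*,\qquad N=V_0\oplus V_1\oplus\cdots\oplus V_k\oplus Q,
\]
the $p_i$ are odd primes, the summands of $N$ are $L$-modules of pairwise coprime orders, $L_0$ and its normal subgroup $J$ are as in Table \ref{tab}, and the following hold.
\begin{itemize}
\item[{\rm (a)}] In row {\rm I}, $V_0=0$. Otherwise $V_0$ is a faithful irreducible $2$-dimensional $\F_pL_0$-module on which the factors $\F_{p_i}^*$ act by scalars.
\item[{\rm (b)}] For $i\ge 1$, $L$ acts on $V_i=\F_{p_i}^2$ as ${\rm diag}(\theta_i,\theta_i\pi_i)$. Here $\pi_i:L\to\F_{p_i}^*$ is the projection, and $\theta_i:L\to \F_{p_i}^*$ is a homomorphism that is nontrivial on $J$.
\item[{\rm (c)}] Each Sylow subgroup of $Q$ is elementary abelian and $L$ acts on it by scalars. Moreover $J$ centralizes $Q$, and no submodule of $Q$ is $L$-isomorphic to $J$.
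\end{itemize}
\end{theorem}

\begin{table}[h]
\[
\begin{array}{llll}\hline
 & L_0 & J & \mbox{Conditions}\\ \hline
{\rm I} & C_r & C_r & k\ge 1,\ r \mbox{ prime}\\
{\rm II} & C_{2(p+1)} & C_2 & k\ge 0,\ p\equiv 3 \pmod 4\\
{\rm III} & S_3 & S_3 & k\ge 0,\ p=2,\ \mbox{all } p_i\ge 5\\
{\rm IV} & D_{2r} & C_r & k=0,\ r \mbox{ an odd prime dividing } p-1\\
{\rm V} & {\rm Dic}_{2(p+1)} & C_2 & k=0,\ p\equiv 3\pmod 4\\
{\rm VI} & \SL_2(3),\ 2.S_4,\ \SL_2(5) & C_2 & k=0,\ p=11,\ 23,\ 59 \mbox{ respectively}\\ \hline
\end{array}
\]
\caption{The groups with $c(G)=2$ and $\alpha(G)=1$}\label{tab}
\end{table}

Rows V and VI come from \cite[Theorem 5.1]{BG}. The importance of the subgroup $J$, and of a regular action of $L/J$, is already pointed out in \cite[Section 8]{BG}.

We also need a criterion for $\alpha(G)=0$. Call a subgroup $D$ of $N_p\ne 0$ a \emph{half} of $N_p$ if $D$ is core-free in $G$ and $|D|^2=|N_p|$.

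\begin{deff}
A normal subgroup $J$ of $L$ is an \emph{obstruction} if one of the following holds.
\begin{itemize}
\item[(a)] $J$ has prime order and, for every $p$, it centralizes $N_p$ or normalizes a half of $N_p$.
\item[(b)] $J\cong S_3$ acts faithfully on $N_2\cong C_2\times C_2$ and, for every odd $p$, it centralizes $N_p$ or normalizes a half of $N_p$.
\end{itemize}
\end{deff}

\begin{theorem}\label{t:zero}
Let $G=N{:}L$ be a finite group with $\Phi(G)=1$, abelian socle $N$ and $c(G)\le 2$. Then $\alpha(G)=0$ if and only if both of the following hold.
\begin{itemize}
\item[{\rm (i)}] Whenever a non-normal subgroup $\ell_p<N$ of order $p$ is chosen for each $p$ with $c_p(G)=2$, some element of $L$ normalizes none of the $\ell_p$.
\item[{\rm (ii)}] $L$ contains no obstruction.
\end{itemize}
\end{theorem}

This is a variant of \cite[Theorem 8.2]{BG}. We give a new proof, because the original one uses a statement on regular orbits that has exceptions (see Remark \ref{r:corr}). Theorems \ref{t:one} and \ref{t:zero}, together with \cite[Theorems 3 and 4]{BG} and a small correction to the latter in Remark \ref{r:corr}, complete the classification of the strongly base-two groups with $\Phi(G)=1$.

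We now drop the condition on $\Phi(G)$. By \cite[Theorem 2]{BG}, the simple groups $T$ with $\alpha(T)=1$ are ${\rm L}_2(q)$ with $q\ge 23$ odd and $(q-1)/2$ prime, ${}^2B_2(q)$ with $q-1$ prime, ${\rm J}_1$ and the Monster $\mathbb{M}$. The next result extends \cite[Theorem 3]{BG} to arbitrary $\Phi(G)$.

\begin{theorem}\label{t:nonab}
Let $G$ be a finite group with a nonabelian minimal normal subgroup $T$. Then $\alpha(G)\ge 1$. Equality holds if and only if $T$ is simple, $\alpha(T)=1$, and every subgroup of prime order of $G/T$ is the image of a normal subgroup of $G$ of prime order.
\end{theorem}

For example, $\alpha({\rm L}_2(23){:}C_4)=1$ when a generator of $C_4$ induces an outer involution.

The results so far allow only a short list of nonabelian composition factors, and one might expect some such restriction for all strongly base-two groups. This is false, as a consequence of the following theorem.

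\begin{theorem}\label{t:sym}
Let $n$ be sufficiently large. If $H\le S_n$ contains no double transposition, then $H\cap H^g=1$ for some $g\in A_n$.
\end{theorem}

No transitivity is assumed here. The primitive case follows from \cite{BGS}. When the minimal degree of $H$ exceeds some absolute constant, the conclusion follows quickly from a theorem of Kempe, Pyber and Shalev \cite{KPS}, on which our proof relies.

\begin{corol}\label{c:cover}
If $n$ is sufficiently large, then $\alpha(2.A_n)=0$. Hence every finite group embeds in a finite group $G$ with $\alpha(G)=0$ and $|\Phi(G)|=2$.
\end{corol}

\begin{theorem}\label{t:qs}
Let $G$ be a quasisimple group of sufficiently large order with $Z(G)\ne 1$. Then $G$ is strongly base-two if and only if $G=2.A_n$, or $G=\SL_2(q)$ with $q$ odd and the odd part of $q-1$ equal to $1$ or a prime.
\end{theorem}

We have not computed the constants implicit in the last three statements. Nor do we classify all the strongly base-two groups with abelian socle and $\Phi(G)\ne1$. By Corollary \ref{c:cover}, every finite group occurs as a subgroup of one of them.

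\medskip
\noindent\textbf{Organization.} Section \ref{s:pre} contains preliminary lemmas. Theorems \ref{t:zero}, \ref{t:one} and \ref{t:nonab} are proved in Sections \ref{s:zero}, \ref{s:one} and \ref{s:nonab} respectively. Section \ref{s:sym} proves Theorem \ref{t:sym} and Corollary \ref{c:cover}, and Section \ref{s:qs} proves Theorem \ref{t:qs}.

\medskip
\noindent\textbf{Notation.} The groups $C_n$, $D_n$ and ${\rm Dic}_n$ are cyclic, dihedral and dicyclic of order $n$, and $2.S_4$ is the binary octahedral group. Subgroups of $N$ are written additively, and a \emph{line} is a subgroup of prime order. If $H$ preserves a set $\Delta$, then $H^\Delta$ is the induced permutation group. References to \cite{BG} follow the arXiv numbering.

\section{Preliminary lemmas}\label{s:pre}

Call a subgroup $H$ of a finite group $G$ \emph{bad} if it is core-free and $H\cap H^g\ne 1$ for all $g\in G$. Thus $\alpha(G)$ counts the classes of bad subgroups. The following observations are immediate, and are used throughout \cite{BG}.

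\begin{lem}\label{l:bad}
\begin{itemize}
\item[{\rm (i)}] A core-free subgroup containing a bad subgroup is bad. So if $\alpha(G)=1$, then every bad subgroup is maximal among the core-free subgroups.
\item[{\rm (ii)}] If $H$ is core-free, $H\le M\trianglelefteq G$ and $|H|^2>|M|$, then $H$ is bad.
\end{itemize}
\end{lem}

Until the end of Section \ref{s:one} we assume that $\Phi(G)=1$ and $G=N{:}L$ has abelian socle $N$. A subgroup $H$ is then core-free if and only if $H\cap N$ contains no nonzero submodule.

\begin{lem}\label{l:aff}
Let $H\le G$, $D=H\cap N$ and $K=HN\cap L$. Suppose that $x\in L$ and $D\cap D^x=0$. Put $M=K\cap K^x$ and $W=N/(D+D^x)$. Then $M$ has an affine action on $W$, whose linear part is the natural action, such that $H\cap H^{xw}$ is isomorphic to the stabilizer $M_w$ for every $w\in N$.
\end{lem}

\begin{proof}
For $k\in M$ choose $\delta(k),\delta'(k)\in N$ with $k\delta(k)\in H$ and $k\delta'(k)\in H^x$. These maps are cocycles modulo $D$ and $D^x$ respectively, so
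\[
w\mapsto w^k+\delta(k)-\delta'(k)
\]
defines an affine action on $W$. Conjugation by $w$ sends $k\delta'(k)$ to $k(\delta'(k)+w-w^k)$. Hence the coset $kN$ meets $H\cap H^{xw}$ if and only if $k$ fixes the image of $w$ in $W$. Finally, $H\cap H^{xw}\cap N=D\cap D^x=0$.
\end{proof}

This action is the product of affine actions on the Sylow subgroups $W_p$ of $W$. We can therefore choose $w$ one prime at a time.

\begin{lem}\label{l:vec}
Let $M$ act affinely on a finite $\F_p$-space $W$. Suppose that $M'$ and the group of linear parts are $p'$-groups. Then for each $v\in W$ there is a point $w$ such that the linear part of every element of $M_w$ fixes $v$.
\end{lem}

\begin{proof}
By the Schur--Zassenhaus theorem, the image of $M$ in ${\rm AGL}(W)$ is $T{:}M_0$, where $T$ consists of translations and $M_0$ is a $p'$-group. Take a fixed point of $M_0$ as the origin. Since $M'$ is a $p'$-group, $T\le C_W(M_0)$. If $\tau m$ fixes $v$, with $\tau\in T$ and $m\in M_0$, then $v^m-v\in C_W(M_0)\cap[W,M_0]=0$. So we may take $w=v$.
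\end{proof}

Now assume that $c(G)\le 2$, and let $\bar L_p$ be the group induced by $L$ on $N_p\neq 0$. Suppose the irreducible constituents $U_i$ of $N_p$ have multiplicities $n_i$, and dimensions $d_i$ over their endomorphism fields. Then $c_p(G)=\sum_i\min(n_i,d_i)\dim U_i$. So there are three possibilities.
\begin{itemize}
\item[(T1)] $L$ acts on $N_p$ by scalars.
\item[(T2)] The image $A_p$ of $\F_pL$ in ${\rm End}(N_p)$ is $\F_p\times\F_p$ or $\F_{p^2}$.
\item[(T3)] $N_p$ is absolutely irreducible of dimension $2$.
\end{itemize}
In case (T2), any $x\in L$ that is not scalar on $N_p$ spans $A_p$ together with $1$. It follows that
\begin{equation}\label{e:t2}
D\cap D^x=0\quad\mbox{for every core-free } D\le N_p \mbox{ and every such } x.
\end{equation}
In particular, the halves of $N_p$ are the $\F_p$-spans of its $A_p$-bases, if there are any.

Suppose that $|L'|$ is odd and (T3) holds. If $p=2$, then $\bar L_2=S_3$. If $p$ is odd, then $\bar L_p$ does not contain $\SL_2(p)$. Its image in ${\rm PGL}_2(p)$ is not cyclic, and it contains no four-group, since lifts of two generators of a four-group have commutator $-1$. By Dickson's theorem this image is $D_{2m}$, where $m\ge 3$ is odd and divides $p\pm1$. The group $\bar L_p'$ is cyclic of order $m$ and contains no nontrivial scalar.

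We call $p$ \emph{split dihedral} if $m\mid p-1$, and \emph{nonsplit dihedral} if $m\mid p+1$. In the split case $\bar L_p'$ fixes exactly two lines. We call these \emph{special}; they are interchanged by $L$. In both cases the stabilizer of a non-special line has order at most $2$ modulo scalars. Since involutions of $D_{2m}$ are self-centralizing, an element fixing two non-special lines in the same $L$-orbit is scalar.

Note also that if $|L'|$ is odd, then every $\bar L_p'$ is cyclic, so $L$ is supersolvable.

\begin{lem}\label{l:obs}
Let $J$ be an obstruction and put $V=[N,J]$. Then $V$ is the sum of the $N_p$ not centralized by $J$, and $N_2\cap V=0$ unless $J\cong S_3$. Moreover, one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $J$ acts by scalars on $N_p$ for every odd $p$.
\item[{\rm (ii)}] $J$ has odd prime order and $|L:C_L(J)|=2$. Each nonzero $N_p\le V$ has type {\rm (T3)} and has exactly two $J$-invariant lines, whose stabilizer is $C_L(J)$.
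\end{itemize}
If $D$ is a sum of $J$-invariant halves, one for each odd $p$ with $0\ne N_p\le V$, then $DJ$ is bad.
\end{lem}

\begin{proof}
Suppose that $J$ normalizes a half of $N_p$ and acts nontrivially on $N_p$. In case (T2), $J$ acts by scalars, by \eqref{e:t2}. In case (T3), $J$ fixes all the $L$-conjugates of a line. So either $J$ acts by scalars, or this line has exactly two conjugates and $J$ acts diagonally. In all cases $p$ is odd and $J$ induces a group of prime order.

If this group is not scalar, then it is inverted by the elements that interchange the two lines. It is therefore generated by ${\rm diag}(\omega,\omega^{-1})$ with $\omega$ of odd order, and $J$ is a noncentral subgroup of prime order. Such a subgroup cannot act as nontrivial scalars on any $N_q$. This proves all but the last assertion.

The subgroup $DJ$ is core-free and $VJ\trianglelefteq G$. We have $|DJ|^2=|V||J|^2$ if $|J|$ is prime, and $|DJ|^2=9|V|$ if $J\cong S_3$. So Lemma \ref{l:bad}(ii) applies.
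\end{proof}

\section{$c(G)\le 2$, $\alpha(G)=0$}\label{s:zero}

\begin{proof}[Proof of Theorem \ref{t:zero}]
If (i) fails for the lines $\ell_p$, then their sum is bad. If (ii) fails, then Lemma \ref{l:obs} gives a bad subgroup.

Now assume (i) and (ii). An involution in $L'$ would act trivially on each $N_p$ of type (T1) or (T2), and as $\pm1$ on each $N_p$ of type (T3). It would thus generate an obstruction. So $|L'|$ is odd.

For odd $p$, say that $y\in L$ is \emph{tame at $p$} if
\begin{itemize}
\item $y$ centralizes $N_p$, when $N_p$ has no half;
\item $y$ fixes the special lines, when $p$ is split dihedral;
\item $y$ is scalar on $N_p$, in the remaining cases.
\end{itemize}
Let $Y\trianglelefteq L$ consist of the elements that are tame at every odd prime. If $C_Y(N_2)\ne1$, then by supersolvability it contains a normal subgroup of $L$ of prime order, which is an obstruction. So $Y$ is faithful on $N_2$. If $|Y|$ were even, then $Y\cong\bar L_2=S_3$ would be an obstruction. Hence
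\begin{equation}\label{e:Y}
C_Y(N_2)=1\quad\mbox{and}\quad |Y| \mbox{ is odd}.
\end{equation}

Let $H$ be core-free and write $D=H\cap N=\bigoplus_p D_p$. By (i) and \eqref{e:t2}, there is $x\in L$ with $D\cap D^x=0$. Define $M$ and $W$ as in Lemma \ref{l:aff}. We must find $w$ with $M_w=1$. Let $\Pi$ be the set of nonsplit dihedral primes $p$ with $D_p=0$. Let $Y_1\trianglelefteq L$ consist of the elements that are tame at all odd primes outside $\Pi$.

\medskip
\noindent\emph{Step 1. There are nonzero vectors $v_p\in N_p$, for $p\in\Pi$, such that no involution of $Y_1$ fixes them all.}

\medskip
A Sylow $2$-subgroup of $Y_1$ is abelian. Let $E$ be the subgroup generated by its involutions, and let $\det_p$ denote the determinant on $N_p$. An involution of determinant $1$ in $\GL_2(p)$ is scalar. So by \eqref{e:Y}, the characters $\det_p$ with $p\in\Pi$ span the $\F_2$-space ${\rm Hom}(E,\{\pm1\})$. Choose $\Pi_1\subseteq\Pi$ indexing a basis.

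For $p\in\Pi_1$, take $t\in E$ with $\det_p(t)=-1$, and let $\ell,\ell'$ be its eigenlines. These two lines have the same stabilizer in $\bar L_p$, generated by $t$ and the scalars in $\bar L_p$. This stabilizer contains the image of $E$ and is a complement to $\bar L_p'$. Its characters on $\ell$ and $\ell'$ therefore extend to linear characters $\lambda_p$ and $\mu_p$ of $L$, and $\lambda_p\mu_p=\det_p$ on $E$.

Expanding the nonzero exterior product of the $\det_p$ by multilinearity, we can choose $\nu_p\in\{\lambda_p,\mu_p\}$ so that the $\nu_p$ also form a basis. Take $v_p$ in the line corresponding to $\nu_p$, and take any $v_p\ne0$ for $p\in\Pi\setminus\Pi_1$. An involution of $Y_1$ fixing every $v_p$ lies in the kernel of every $\nu_p$. This is impossible, since it is conjugate to an element of $E$.

\medskip
\noindent\emph{Step 2. For some $w_2\in W_2$, the group $M_{w_2}$ induces a $2$-group on $N_2$.}

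\medskip
If $D_2\ne0$, then $M$ normalizes $D_2$ and $D_2^x$, so it centralizes $N_2$. If $D_2=0$ and $|\bar L_2|$ is odd, apply Lemma \ref{l:vec}. Otherwise $W_2=N_2$ has order $4$, and the image of $M$ in ${\rm AGL}_2(2)\cong S_4$ has derived subgroup of odd order. This image is then a $2$-group, $C_3$ or $S_3$, and in each case some point stabilizer is a $2$-group.

\medskip
\noindent\emph{Step 3. The odd primes.}

\medskip
Replace $M$ by $M_{w_2}$. We treat the odd primes $p$ in decreasing order, each time replacing $M$ by the stabilizer of a point of $W_p$. We arrange that $M$ fixes $v_p$ if $p\in\Pi$, and is tame at $p$ otherwise. In either case $M$ then induces an abelian group on $N_p$.

When we reach $p$, the group $M$ thus acts as an abelian group on $N_2$ and on each $N_q$ with $q>p$. For odd $q\le p$ we have $|\bar L_q'|\le(q+1)/2<p$. So $M'$ is a $p'$-group, and Lemma \ref{l:vec} applies to $W_p$.

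Suppose $D_p=0$. We apply the lemma with $v=v_p$ if $p\in\Pi$, and with $v$ spanning a special line if $p$ is split dihedral. In cases (T1) and (T2) we take $v$ to generate a faithful $\bar L_p$-submodule.

Suppose $D_p\ne0$. Then $M$ normalizes $D_p$ and $D_p^x$, so it acts by scalars or fixes the special lines. It is therefore already tame at $p$, unless $N_p$ has no half. In that event $W_p\ne0$, and we apply the lemma with any $v\ne0$.

\medskip
We end with a stabilizer $M_w\le Y_1$ which fixes every $v_p$ and induces a $2$-group on $N_2$. By Step 1 it has odd order. So it centralizes $N_2$, and it centralizes $N_p$ for $p\in\Pi$ because it fixes $v_p$. Thus $M_w\le C_Y(N_2)=1$.
\end{proof}

\section{$c(G)=2$, $\alpha(G)=1$}\label{s:one}

In this section we prove Theorem \ref{t:one}. If $|L'|$ is even, then \cite[Theorem 5.1]{BG} states that $\alpha(G)=1$ precisely for the groups in rows V and VI. So we assume that $|L'|$ is odd. The first lemma is essentially \cite[Proposition 8.5]{BG}, and we adapt the argument given there.

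\begin{lem}\label{l:cover}
If $\alpha(G)=1$, then condition {\rm (i)} of Theorem \ref{t:zero} holds.
\end{lem}

\begin{proof}
Suppose that $L$ is the union of the stabilizers of the lines $\ell_p$. If $p=2$ and $\bar L_2=S_3$, put $\ell_2'=\ell_2$. For every other $p$, we claim there is a non-normal line $\ell_p'$ outside the $L'$-orbit of $\ell_p$ with $N_L(\ell_p)\le N_L(\ell_p')$.

In case (T2), take any other $L$-conjugate of $\ell_p$. Now let $p$ be dihedral. If the stabilizer of $\ell_p$ has odd order modulo scalars, then it is normal in $L$ and the $L$-orbit of $\ell_p$ has even length. This orbit splits into several $L'$-orbits, and we choose $\ell_p'$ in one not containing $\ell_p$. Otherwise the stabilizer has order $2$ modulo scalars, and we take its second eigenline, which is not $L$-conjugate to $\ell_p$. This proves the claim.

Both $\bigoplus\ell_p$ and $\bigoplus\ell_p'$ are bad, so some $x\in L$ maps each $\ell_p$ to $\ell_p'$. If $\bar L_2=S_3$, choose $y\in L'$ moving $\ell_2$, and otherwise put $y=1$. Then $xy$ moves every $\ell_p$, a contradiction.
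\end{proof}

\begin{lem}\label{l:nec}
If $\alpha(G)=1$, then $G$ is as in one of the rows {\rm I--IV}.
\end{lem}

\begin{proof}
By Theorem \ref{t:zero} and Lemma \ref{l:cover}, there is an obstruction $J$. Put $V=[N,J]$ and $Q=C_N(J)$, and let $X$ be the set of subgroups $D$ described in Lemma \ref{l:obs}. The subgroups $DJ$ with $D\in X$ are all bad, so $L$ is transitive on $X$. By Lemma \ref{l:bad}(i) we have $N_L(D)=J$, so $L/J$ acts regularly on $X$.

If a line $\ell\le Q$ were not normal in $G$, then $(D\oplus\ell)J$ would be core-free. Hence $L$ acts by scalars on each Sylow subgroup of $Q$. Suppose that $\varphi$ is an $L$-isomorphism from $J$ to a submodule of $Q$, and put $J_\varphi=\{y\varphi(y):y\in J\}$. Then $VJ_\varphi\trianglelefteq G$, so $DJ_\varphi$ is bad by Lemma \ref{l:bad}(ii). It does not lie in the normal subgroup $VJ$, so it is not conjugate to $DJ$. This contradiction proves (c).

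In case (ii) of Lemma \ref{l:obs}, the stabilizer of $D$ is $C_L(J)$. So $|L:J|=|X|=2$, the order of $V$ involves only one prime, and we have row IV.

From now on assume that case (i) holds. Let $\mathcal P$ be the set of odd primes dividing $|V|$, and let $p\in\mathcal P$. All halves of $N_p$ are $J$-invariant, so they are conjugate. If $N_p$ had type (T2) and $A_p$-rank at least $2$, then two distinct halves would meet nontrivially, contrary to \eqref{e:t2}. So $\dim N_p=2$, and $X=\prod_{p\in\mathcal P}\Omega_p$, where $\Omega_p$ is the set of non-normal lines in $N_p$.

Let $R_p$ be the transitive group induced by $L$ on $\Omega_p$. In case (T2) it is cyclic, hence regular. If $R_p=D_{2m}$, then $|\Omega_p|=p+1$ is even. A point stabilizer then has odd order, so it is normal, and again $R_p$ is regular. Comparing orders gives
\[
L/J=\prod_{p\in\mathcal P}R_p .
\]
If $N_p$ is reducible, then $L$ acts on it as ${\rm diag}(\theta,\theta\pi)$, and $\pi$ identifies $R_p$ with $\F_p^*$.

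\medskip
\noindent\emph{Case 1. $J\cong S_3$.}

\medskip
Here $L=J\times C_L(J)$, so we may regard $R_p$ as a subgroup of $L$. It acts on $N_p$ faithfully and without nontrivial scalars. If $N_p$ were irreducible, then $|R_p|=p+1$, and an involution in $R_p$ would fix a line. So each $N_p$ with $p\in\mathcal P$ is reducible.

To obtain row III it remains to show that $3\notin\mathcal P$. Suppose otherwise. Write $J=\la s,t\ra$ with $|s|=3$ and $|t|=2$, and take $u\in N_3\setminus D$. Since $s$ centralizes $u$ and $t$ inverts it, $\la su,t\ra\cong S_3$. So $H=D\la su,t\ra\le VJ$ is core-free of order $|DJ|$, and it is bad. But $H$ meets the normal subgroup $N_2\la s\ra$ of $G$ trivially, whereas $DJ$ does not. This contradicts $\alpha(G)=1$.

\medskip
\noindent\emph{Case 2. $J$ is central of prime order $r$.}

\medskip
Let $\tilde R_p$ be the preimage of $R_p$ in $L$. It acts faithfully on $N_p$, with $J$ as its group of scalars, and it acts by scalars on $N_q$ for $q\in\mathcal P\setminus\{p\}$. If $N_p$ is reducible, then $\tilde R_p$ is abelian of exponent $p-1$, so $\tilde R_p\cong J\times\F_p^*$.

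Suppose that $N_p$ is irreducible. An involution of $R_p$ fixes no line, so it lifts to an element whose square is a nonsquare scalar in $J$. Therefore $r=2$ and $p\equiv3\pmod4$. Now $4$ divides $|R_p|$, so $N_p$ has type (T2) and $\tilde R_p$ is cyclic of order $2(p+1)$. Its Sylow $2$-subgroup has order at least $8$, and it acts faithfully by scalars on $N_q$ for $q\in\mathcal P\setminus\{p\}$. Thus every such $q$ is congruent to $1$ modulo $8$.

So at most one $N_p$ with $p\in\mathcal P$ is irreducible, and $L$ is abelian. We obtain row II if there is one, and row I if there is none.
\end{proof}

\begin{lem}\label{l:suff}
The groups in rows {\rm I--IV} have $\alpha(G)=1$.
\end{lem}

\begin{proof}
In each row $N$ is a faithful completely reducible $L$-module, $c(G)=2$, and $J$ is an obstruction. Define $X$ as above. Then $L/J$ is regular on $X$, so the subgroups $DJ$ with $D\in X$ form one class of bad subgroups. Let $H$ be any bad subgroup, and use the notation of Lemma \ref{l:aff}. Note that $D\cap Q=0$, and that $M_w\ne1$ for all $w$ and all admissible $x$. Write $\Omega_i$ for the set of non-normal lines in $V_i$.

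\medskip
\noindent\emph{Rows I and II.} Here $L$ is abelian, and $L/J$ is the direct product of the regular groups $R_i$ induced on the $\Omega_i$. Take $x$ acting nontrivially on every $\Omega_i$. At most one $R_i$ has order $2$, so such elements $x$ generate $L$.

By Lemma \ref{l:vec}, some $M_w$ centralizes every $V_i$ with $D\cap V_i=0$. It fixes a point of each remaining $\Omega_i$, so $M_w\le J$. As $J$ is faithful on every nonzero $V_i$, and $M_w\neq 1$, we deduce that $D\in X$ and $K=J=\la y\ra$.

After conjugating by an element of $V=[N,J]$, we have $H=D\la yu\ra$, where $u\in Q$ has order dividing $|J|$. Suppose that $u\ne0$. By (c), $u$ is not central in $G$, so we can choose $x$ with $u^x\ne u$. Then $y$ acts on $W\cong Q$ as translation by $u-u^x$, and $M_w=1$. Hence $u=0$ and $H=DJ$.

\medskip
\noindent\emph{Row III.} Let $x$ have a component of order $3$ in $J$ and a nontrivial component in each $\F_{p_i}^*$. By Step 2 in Section \ref{s:zero}, some point stabilizer in $M$ induces a $2$-group on $V_0$, and so is abelian. By Lemma \ref{l:vec}, we can arrange in addition that $M_w$ centralizes each $V_i$ with $i\ge1$ and $D\cap V_i=0$. As before $M_w\le J$, so $M_w$ is generated by an involution of $J$.

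This involution acts nontrivially on every $V_i$, including $V_0$. It follows that $D\cap V_0=0$ and $D\cap V_i\ne0$ for $i\ge 1$. So $D\in X$ and $K\le J$. Since $K\cap K^x$ contains an involution, $K=J$.

Now $V_0$ is a projective $J$-module, each $p_i$ is at least $5$, and $Q$ is a trivial $J$-module of odd order. So $H^1(J,N/D)=0$, and $H$ is conjugate to $DJ$.

\medskip
\noindent\emph{Row IV.} A nonzero vector in a special line has trivial stabilizer in $L$. So $D\ne0$, by Lemma \ref{l:vec}. If $D$ is a non-special line, then $|K|\le2$, and taking $x$ to generate $J$ gives $M=1$.

So $D$ is special. Taking $x$ to be an involution shows that $K=J=\la y\ra$. As above, we may assume that $H=D\la yu\ra$ with $u\in Q$ of order dividing $r$. By (c), $u$ is central in $G$. Then $yu^{-1}\in H^x$, so $y$ acts on $W\cong Q$ as translation by $2u$. Hence $u=0$.
\end{proof}

This completes the proof of Theorem \ref{t:one}.

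\begin{rem}\label{r:corr}
Two statements in \cite{BG} need adjusting.

(a) Proposition 7.1 there asserts that if $c(G)\le2$ and $|L'|$ is odd, then $L$ has a regular orbit on $N$ unless $G$ has a direct factor $S_4$. However, if $L={\rm O}_2^-(5)\cong D_{12}$ and $N=\F_5^2$, then every vector is fixed by a reflection. Step 1 in Section \ref{s:zero} is designed for such modules.

(b) In Theorem 6.4(iii)(b) there, which concerns $c(G)=3$, the congruence $p\equiv3\pmod4$ should be omitted. It is neither derived nor used in the proof. For an example, let $L=\F_{25}^*$ act on $N=\F_{25}\oplus\F_5\oplus\F_{17}$ naturally, trivially and through a character of order $8$. Then $L$ is regular on the $24$ core-free planes of $N_5$, and on the $24$ non-normal lines outside $\F_{25}$. A line in $\F_{25}$ has a stabilizer of order $4$, which is faithful on $\F_{17}$. Lemmas \ref{l:aff} and \ref{l:vec} now give $\alpha(G)=1$.
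\end{rem}

\section{Groups with nonabelian socle}\label{s:nonab}

A proper subgroup $H$ of a simple group $S$ is \emph{large} if $|H|^2>|S|$. We use the following facts from \cite[Section 2]{BG}.
\begin{itemize}
\item Every nonabelian simple group $S$ has a large subgroup.
\item If the large subgroups form a single ${\rm Aut}(S)$-class, then they form a single $S$-class.
\item If this happens and $\alpha(S)\ge2$, then $S$ is ${\rm L}_2(q)$ with $q$ even, ${\rm L}_2(3^5)$ or ${\rm J}_3$. It then has a second class of bad subgroups, represented by $D_{2(q+1)}$, $3^5{:}11$ or ${\rm L}_2(16)$ respectively. This class is ${\rm Aut}(S)$-invariant.
\item If $\alpha(S)=1$, then the bad subgroups are maximal. They are the Borel subgroups of ${\rm L}_2(q)$ or ${}^2B_2(q)$, or the subgroups ${\rm L}_2(11)<{\rm J}_1$, or $2.\mathbb{B}<\mathbb{M}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:nonab}]
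We begin as in \cite[Lemma 3.3]{BG}. Write $T=S^m$ with $S$ simple, and let $H<S$ be large. By Lemma \ref{l:bad}(ii), $S^{m-1}\times H$ is bad in $G$, and so is $S^{m-2}\times H^2$ if $m\ge2$. Thus $\alpha(G)\ge1$.

Suppose that $\alpha(G)=1$. Then $m=1$, and the large subgroups of $T$ form one class. A bad subgroup of $T$ whose class is ${\rm Aut}(T)$-invariant is bad in $G$, so $\alpha(T)=1$. The Frattini argument gives $N_G(H)/H\cong G/T$. Let $K/H\le N_G(H)/H$ have prime order. By Lemma \ref{l:bad}(i), $K$ contains a minimal normal subgroup $M$ of $G$. Since $K\cap T=H$, we have $M\cap T=1$ and $K=H\times M$. So $|M|$ is prime and $KT/T=MT/T$, as required.

Conversely, assume the stated conditions and put $C=C_G(T)$. Every subgroup of prime order of $C$ is normal in $G$. Every element of prime order of $G$ or $G/T$ lies in $T\times C$ or its image, respectively.

Let $K$ be bad. Then $K\cap C=1$. The subgroup $K_1=K\cap(T\times C)$ contains all the elements of prime order of $K$, so it is bad too. We have $K_1=\{(s,f(s)):s\in P\}$ for some $P\le T$ and some homomorphism $f:P\to C$. All subgroups of prime order of $f(P)$ are normal. If $P=T$, this forces $f=1$ and $T\le K$, which is impossible. So $P$ is proper. It must then be bad in $T$, and we may assume that $P=H$.

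We claim that $f=1$. This is clear for ${\rm L}_2(11)$ and $2.\mathbb{B}$, whose nontrivial quotients have non-normal subgroups of prime order. Otherwise $H=U{:}\la h\ra$ is a Frobenius group, with $h$ of odd prime order. Since $\la f(h)\ra$ is normal in $f(H)$, the kernel of $f$ contains $[U,h]=U$. Choose $t\in T$ inverting $h$, so that $H\cap H^t=\la h\ra$. If $f(h)\ne1$, then $f(h)\ne f(h^{-1})$ and so $K_1\cap K_1^t=1$. This proves the claim.

Hence $K_1=H=K\cap T$. If $K>H$, then $KT/T$ contains an element of prime order. This element lies in $TC/T$, which gives $K_1>H$, a contradiction. So $K=H$ and $\alpha(G)=1$.
\end{proof}

\section{Subgroups of symmetric groups}\label{s:sym}

Call $X\le\Sym(\Delta)$ \emph{separable} if $X\cap X^g=1$ for some $g\in\Alt(\Delta)$. Subgroups of separable groups are separable. We prove that three families of groups are separable, and then reduce Theorem \ref{t:sym} to these families.

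The \emph{minimal degree} of a permutation group is the least number of points moved by a nontrivial element. Put $f(n,k)=\binom nk(k!)^{1/2}$. By \cite[Theorem B]{KPS}, there is an absolute constant $m_0$ with the following property: a subgroup of $S_n$ of minimal degree at least $m_0$ has at most $n^{-1}f(n,k)^{1/2}$ elements moving exactly $k$ points, for each $k\ge1$.

We also use the standard first moment estimate. For $X\le S_n$ and uniformly random $g\in S_n$,
\begin{equation}\label{e:prob}
\mathbb{P}(X\cap X^g\ne1)\le\sum_{\mathcal C}\frac{|X\cap\mathcal C|^2}{|\mathcal C|},
\end{equation}
where $\mathcal C$ runs over the classes of elements of prime order in $S_n$. If the right side is less than $1/2$, then $X$ is separable.

\begin{lem}\label{l:A}
Fix $s\ge0$. Let $K\le S_d$ be trivial or have minimal degree at least $m_0$. If $d$ is sufficiently large in terms of $s$, then $K\times S_s\le S_{d+s}$ is separable.
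\end{lem}

\begin{proof}
Put $n=d+s$. If $0\le k-i\le s$, then $f(d,i)\le f(n,k)$. So at most $s!\,d^{-1}f(n,k)^{1/2}$ elements of $K\times S_s$ move exactly $k$ points and lie outside $S_s$.

A class of elements of prime order $r$ moving $k=rj$ points has size $\binom nk k!/(r^jj!)$. This is at least $f(n,k)/\sqrt k$, because $(r^jj!)^2\le k\cdot k!$. The sum in \eqref{e:prob} is therefore at most
\[
2(s!)^2\Bigl(n^{3/2}d^{-2}+\sum_{2\le k\le s}\frac{\sqrt k}{f(n,k)}\Bigr),
\]
which tends to $0$ as $d\to\infty$.
\end{proof}

\begin{lem}\label{l:B}
Fix $a\ge2$ and $s\ge0$ with $(a,s)\ne(2,0)$. If $b$ is sufficiently large, then $X=(S_a\wr S_b)\times S_s\le S_{ab+s}$ is separable.
\end{lem}

\begin{proof}
Since $X$ contains a transposition, the parity of $g$ can be ignored. If $s=0$, then the result holds for $b\ge\max(8,a+3)$, by a theorem of James \cite{James} (see also \cite[Theorem 1.1]{MS}). For $s\ge1$ we use the translation into bipartite graphs from \cite{James}.

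Write $b=b_1+\cdots+b_s$ with distinct $b_i>2a$. Let $\mathcal G_i$ be the bipartite graph on two copies of $\mathbb{Z}/b_i\mathbb{Z}$, in which $j$ on the left is joined to $j,j+1,\dots,j+a-1$ on the right. Delete from each $\mathcal G_i$ the edge joining the two zeros, and let $\mathcal G$ be the disjoint union of the resulting connected graphs.

We claim that $\mathcal G$ has no nontrivial automorphism preserving the two sides. Such an automorphism preserves each component and fixes its two vertices of degree $a-1$. So it induces an automorphism of $\mathcal G_i$ fixing both zeros. Two left vertices of $\mathcal G_i$ have $a-1$ common neighbours if and only if they are consecutive, so the automorphism acts on the left as $j\mapsto\pm j$. It preserves the neighbourhood $\{0,-1,\dots,1-a\}$ of the right zero, so the sign is positive. The right vertices have distinct neighbourhoods, and the claim follows.

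Let $\Delta$ be the union of the $b$ blocks and let $\Gamma$ be the set of the other $s$ points. Identify each side of $\mathcal G$ with the set of blocks. Choose $g$ so that, for each edge $(B,B')$, exactly one point of $B$ is mapped into $B'$. Let $g$ map the remaining $s$ points of $\Delta$ onto $\Gamma$, and map $\Gamma$ onto the $s$ unused points of $\Delta$.

If $h,h'\in X$ and $h^g=h'$, then $(h,h')$ induces an automorphism of $\mathcal G$. So $h$ and $h'$ fix every block. The points of a block are mapped by $g$ into distinct blocks, or into $\Gamma$ (at most one point), so $h$ is trivial on $\Delta$. By symmetry so is $h'$. Since $\Gamma^g\subseteq\Delta$, it follows that $h$ is also trivial on $\Gamma$.
\end{proof}

The group $S_2\wr S_m$ is never separable, so blocks of size $2$ need a further argument.

\begin{lem}\label{l:C}
Let $W=S_2\wr S_m$, with base group $E$. Let $K\le W$, and suppose that $K\cap E$ contains no double transposition. If $m$ is sufficiently large, then $K$ is separable.
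\end{lem}

\begin{proof}
Let $d\in W$ fix at most two of the $m$ blocks. We first show that, for uniformly random $u\in W$,
\begin{equation}\label{e:pd}
\mathbb{P}(d^u\in K)\le\frac4{m-3}.
\end{equation}
Identify $E$ with $\F_2^m$, with standard basis $e_1,\dots,e_m$. Let $\sigma:E\to E/(K\cap E)$ be the quotient map. By hypothesis the elements $\sigma(e_i)$ are distinct.

Write $u=u_1e$, with $u_1\in W$ and $e\in E$ independent and uniform, and put $d_1=d^{u_1}$. For fixed $d_1$ we have $d^u=d_1[d_1,e]$, and $[d_1,e]$ is uniform in $[d_1,E]$. So the conditional probability that $d^u\in K$ is at most $1/|\sigma([d_1,E])|$. The group $[d_1,E]$ contains $e_i+e_{id_1}$ for every $i$. By the Cauchy--Schwarz inequality, $1/|\sigma([d_1,E])|$ is therefore at most the probability that
\[
\sigma(e_i+e_{id_1})=\sigma(e_j+e_{jd_1}),
\]
where $i$ and $j$ are independent and uniform among the blocks moved by $d_1$.

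Now average over $u_1$. The indices $i,id_1,j,jd_1$ are distinct except with probability at most $3/(m-2)$. Given that they are distinct, they form a uniformly random quadruple of distinct indices. For each choice of the first three, at most one value of the fourth satisfies the equation. This proves \eqref{e:pd}.

Choose $g_0\in S_{2m}$ so that the block systems of $W$ and $W^{g_0}$, viewed as perfect matchings, together form a $2m$-cycle. Then $W\cap W^{g_0}$ is dihedral of order $2m$, and each of its nontrivial elements fixes at most two blocks of either system. Let $u,v\in W$ be independent and uniform. Since $K^u\cap K^{vg_0}\le W\cap W^{g_0}$, the bound \eqref{e:pd} gives
\[
\mathbb{P}(K^u\cap K^{vg_0}\ne1)\le\frac{32m}{(m-3)^2}.
\]
This is less than $1/2$ for large $m$, and $vg_0u^{-1}$ is even with probability $1/2$.
\end{proof}

By a classical theorem of Jordan (see \cite[Section 3.3]{DM}), there is a constant $a_0\ge\max(m_0,6)$ with the following property: every primitive group of degree greater than $a_0$ and minimal degree less than $m_0$ contains the alternating group.

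\begin{lem}\label{l:D}
Let $H\le\Sym(\Omega)$ contain no double transposition. Then $\Omega$ is a disjoint union of $H$-invariant sets $\Delta_1,\dots,\Delta_{a_0},R$, possibly empty, such that:
\begin{itemize}
\item[{\rm (i)}] $H^{\Delta_1}$ is trivial or has minimal degree at least $m_0$;
\item[{\rm (ii)}] for $a\ge2$, $H$ preserves a partition of $\Delta_a$ into blocks of size $a$;
\item[{\rm (iii)}] every normal $2$-subgroup of $H$ acts trivially on $R$;
\item[{\rm (iv)}] $H$ acts faithfully on $\Omega\setminus R$.
\end{itemize}
\end{lem}

\begin{proof}
A union of invariant sets satisfying (i) again satisfies (i), and we let $\Delta_1$ be the largest such set. Let $\Lambda$ be a maximal invariant subset of $\Omega\setminus\Delta_1$ that has an invariant partition with parts of sizes between $2$ and $a_0$. Let $\Delta_a$ be the union of the parts of size $a$, and put $R=\Omega\setminus(\Delta_1\cup\Lambda)$.

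Let $\Theta\subseteq R$ be an orbit. Some $h\in H$ acts nontrivially on $\Theta$ and moves fewer than $m_0$ of its points. Take a system of minimal blocks of size $a\ge2$ in $\Theta$, possibly consisting of $\Theta$ alone. The maximality of $\Lambda$ gives $a>a_0$. So $h$ fixes every block, and the primitive group induced on a block contains $A_a$.

Let $M$ be the kernel of $H^\Theta$ on the blocks. It contains $h^\Theta$, so $M'$ is a subdirect product of the groups $\Alt(B)$, where $B$ runs over the blocks. Hence $M'$ is a direct product of diagonal subgroups, each supported on the same number $l$ of blocks. The element $h$ acts nontrivially on one of these diagonal subgroups, and thus on each of its $l$ blocks. So $l<m_0$.

Since $a>6$, a diagonal subgroup acts equivalently on its $l$ blocks. Therefore the points with a given stabilizer in $M'$ form the parts of an invariant partition of $\Theta$, with parts of size $l$. The maximality of $\Lambda$ forces $l=1$. Thus $\prod_B\Alt(B)$ is a minimal normal subgroup of $H^\Theta$ with trivial centralizer. It is then the unique minimal normal subgroup, and (iii) follows.

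Suppose that (iv) fails. Let $P$ be a minimal normal subgroup of $H$ supported in $R$, and let $\Theta_1,\dots,\Theta_l$ be the $H$-orbits on which it acts nontrivially. On each $\Theta_i$, the group $P$ acts faithfully, as the product of alternating groups just described. There are three cases.

If $l=1$, then $P$ contains a double transposition. If $2\le l\le a_0$, then grouping points by their stabilizers in $P$ gives an invariant partition of $\bigcup\Theta_i$ into parts of size $l$, contrary to the choice of $\Lambda$. Finally let $l>a_0$. An element of $H$ is trivial on $\Theta_i$ if and only if it centralizes $P$. So it moves either no points or at least $l$ points of $\bigcup\Theta_i$, contrary to the choice of $\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Suppose there is a sequence of counterexamples $H\le S_n$ with $n\to\infty$, and apply Lemma \ref{l:D} to each. Passing to a subsequence, we may assume that each $|\Delta_a|$ is constant or tends to infinity. If all are constant, then $|H|$ is bounded by (iv). The sum in \eqref{e:prob} then tends to $0$, a contradiction.

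So let $\Gamma$ be the union of the $\Delta_a$ of constant size, and adjoin $\Gamma$ to one of the unbounded sets $\Delta_a$. This partitions $\Omega\setminus R$ into unbounded invariant sets $\Sigma$. By Lemmas \ref{l:A} and \ref{l:B}, each $H^\Sigma$ is separable for large $n$, except possibly when $\Sigma=\Delta_2$.

Define $g$ on each $\Sigma\ne\Delta_2$ to be a separating even permutation, and let $g$ be trivial on $R$. If $\Delta_2$ is not one of the sets $\Sigma$, then $H\cap H^g=1$ by (iv).

Otherwise, let $K\trianglelefteq H$ be the pointwise stabilizer of $\Omega\setminus(\Delta_2\cup R)$. By (iv), $K$ is faithful on $\Delta_2$. The elements of $K$ fixing every block of $\Delta_2$ thus form a normal $2$-subgroup of $H$. By (iii), this subgroup is supported in $\Delta_2$. So $K^{\Delta_2}$ satisfies the hypothesis of Lemma \ref{l:C}, and we define $g$ on $\Delta_2$ to separate it. Then $H\cap H^g=K\cap K^g=1$. In both cases we have a contradiction.
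\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cover}]
Let $G=2.A_n$, so that $Z=Z(G)=\Phi(G)$ has order $2$. A double transposition lifts to an element of order $4$ whose square generates $Z$. If $H$ is core-free, then $H\cap Z=1$, so its image in $A_n$ contains no double transposition. For large $n$, Theorem \ref{t:sym} gives $g\in G$ with $H\cap H^g\le H\cap Z=1$. Hence $\alpha(G)=0$.

Every finite group embeds in $A_m$ for all large $m$. The preimage of $A_m\times A_m$ in $2.A_{2m}$ is a central product of two copies of $2.A_m$, and its diagonal subgroup is isomorphic to $A_m$.
\end{proof}

\section{Quasisimple groups}\label{s:qs}

\begin{proof}[Proof of Theorem \ref{t:qs}]
By Corollary \ref{c:cover} and the classification of finite simple groups, we may assume that $G$ is a quotient of a simply connected group $\tilde G$ of Lie type in characteristic $p$, with $Z=Z(\tilde G)\ne1$. A bad subgroup of $\tilde G$ meets $Z$ trivially, so it maps isomorphically onto a bad subgroup of $G$.

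Let $B=UT$ be a Borel subgroup of $\tilde G$, and let $w_0$ be the longest element of the Weyl group. For every other element $w$ of the Weyl group, $U\cap U^w\ne1$. The Bruhat decomposition therefore gives the following criterion.
\begin{itemize}
\item[$(*)$] If $H$ contains $U$, is normalized by $B$, and satisfies $H\cap Z=1$ and $H\cap H^{w_0}\ne1$, then $H$ is bad.
\end{itemize}

\noindent\emph{Case 1. $G=\SL_2(q)$, with $q$ odd.}

\medskip
The core-free subgroups are those of odd order. Such a subgroup $H$ lies in a nonsplit torus or in a Borel subgroup. In the first case it meets a suitable conjugate trivially. In the second case we may assume that $H=U_0T_0$, with $U_0\le U$ and $T_0\le T$.

If $T_0=1$, then $H\cap H^{w_0}=1$. If $T_0\ne1$ and $u\in U\setminus U_0$, then $H\cap H^{w_0u}\le H\cap T^u=1$. By $(*)$, the remaining subgroups $UT_0$ with $T_0\ne1$ are bad. So $\alpha(G)$ is the number of odd divisors of $q-1$ greater than $1$, which gives the stated condition.

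\medskip
\noindent\emph{Case 2. $G=\SU_3(q)$, with $3\mid q+1$.}

\medskip
Here $T$ is cyclic of order $q^2-1$. By $(*)$, the subgroup $UT_0$ is bad for every nontrivial $T_0\le T$ of order prime to $3$. If $q$ is odd, we can take $|T_0|=2$ or $4$. If $q>8$ is even, then $q+1$ has a prime divisor $r\ne3$, and we can take $|T_0|=r$ or $q-1$. So $\alpha(G)\ge2$ for $q>8$.

\medskip
\noindent\emph{Case 3. $\tilde G$ has twisted rank at least $2$.}

\medskip
Let $I$ be an orbit of the twisting symmetry on the simple roots; this is a single root if $\tilde G$ is untwisted. Let $P_I>B$ be the corresponding minimal parabolic subgroup, and put $H_I=O^{p'}(P_I)$. The negative root subgroup attached to $I$ lies in $H_I\cap H_I^{w_0}$.

An element of $H_I\cap Z$ has the form $\prod_{\gamma\in I}\gamma^\vee(t_\gamma)$. Hence $H_I\cap Z=1$ provided that, for each $\gamma\in I$, some simple root $\beta$ satisfies $\la\beta,\gamma^\vee\ra=-1$ and is orthogonal to the rest of $I$. Since $Z\ne1$, the type is $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, ${}^2A_n$, ${}^2D_n$ or ${}^2E_6$. The Dynkin diagrams show that at least two orbits $I$ have this property, unless $\tilde G={\rm Sp}_4(q)$ or $\SU_4(q)$. By $(*)$, two such orbits give two bad subgroups $H_I$. Their images in $G$ have nonconjugate normalizers, so $\alpha(G)\ge2$.

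In the two remaining cases $q$ is odd and one orbit $I$ has the property. Let $z\in T$ be the central involution of the corresponding subgroup $\SL_2(q)$, so that $z\notin Z$. The element $w_0$ acts as $-1$ on the relative root system, so it centralizes $z$. Thus $H_I$ and $U\la z\ra$ are bad subgroups of different orders, and again $\alpha(G)\ge2$.
\end{proof}

\end{document}
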